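\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{A Mean-Field Description of Charged AdS Black Holes at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a classical gas with pair interactions whose equilibrium thermodynamics is that of the charged AdS black hole in $D+1\geq4$ dimensions, at every temperature, pressure and charge. The Hamiltonian depends on neither temperature nor pressure. We prove that the Gibbs free energies of the two systems agree in the semiclassical limit, with an explicit rate, and that their volumes, entropies and enthalpies agree as well. In particular the gas reproduces the small/large black hole coexistence curve, its critical point and the Hawking--Page transition. Each molecule carries a large entropy, and we show that no classical gas with a temperature-independent Hamiltonian can avoid this. We also give a gas with many-body forces that reproduces all virial coefficients of the black hole in the long-range limit.
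\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary}

The thermodynamics of an AdS black hole is known in closed form, but the degrees of freedom responsible for it are not. One clue is that a charged AdS black hole has a first order transition ending at a mean-field critical point \cite{CEJM}. When the cosmological constant is treated as a pressure \cite{KRT}, its equation of state resembles that of a van der Waals fluid, with a specific volume $v$ proportional to the horizon radius \cite{KM,GKM}. Wei and Liu \cite{WL} proposed to read $1/v$ as the number density of ``black hole molecules''.

Dutta and Shain \cite{DS} asked whether some gas of interacting particles has the complete thermodynamics of the black hole. Using the cluster expansion, they matched the equation of state, entropy and enthalpy at fixed electric potential. Their matching holds at high temperature. It uses a rescaled temperature, pressure and volume, and it requires a particle mass proportional to $1/T$.

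Later work concentrated on the equation of state. Lennard-Jones and related potentials were proposed in \cite{MX1,MX2,WLM2}, guided by Ruppeiner geometry \cite{WL,WLM1}. Dutta and Punia \cite{DP} treated fixed charge at high temperature and to lowest order in the charge, with a potential whose depth is proportional to $T$. Recently Liu and Wang \cite{LW} scanned generalized Lennard-Jones potentials numerically, subject to a constraint from Ruppeiner geometry. They found none with the required second, third and fourth virial coefficients, and they left other potentials and non-pairwise forces open. There are also free-gas descriptions of large or hot black holes \cite{DH,KWZ} and models of horizon constituents \cite{VCB,Haro}. To our knowledge, none of these works obtains the free energy of the charged black hole, through its phase transition, from a Hamiltonian of interacting particles.

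This leaves the following question. {\it Is there a gas, with a Hamiltonian independent of temperature and pressure, that has the free energy of the black hole on the whole phase diagram?} We show that there is, and that pair forces suffice.

Our molecules have a ladder of internal levels, each with degeneracy $e^\sigma$. Two molecules in the same level repel as hard spheres, and all pairs feel a weak long-range attraction. The number $N$ of molecules is not conserved. Instead each level carries an integer ``valence'', and the total valence is conserved. With $G$ denoting Newton's constant, our main result is
\begin{equation}
-T\ln Z_{\rm gas}(T,P)=\cG_{\rm black\ hole}(T,P)+\frac1G\,O\!\left(h\ln\frac1h\right),
\qquad h=\frac1\sigma\propto G^{1/(2D+2)} .
\end{equation}
The first term on the right is of order $1/G$. The result holds at fixed charge and at fixed potential, wherever a black hole is the equilibrium state. Where thermal AdS dominates, the free energy of the gas is $o(1/G)$, as it should be. The resulting dictionary involves no rescaled temperature, pressure or volume:
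\begin{center}
\begin{tabular}{|l|l|}
\hline
{\bf Gas} & {\bf AdS black hole}\\
\hline
Temperature & Hawking temperature\\
Pressure & $-\Lambda/8\pi G$\\
Volume & Thermodynamic volume\\
Entropy, and also $\sigma N$ & Horizon area$/4G$\\
Enthalpy & Mass (at fixed potential, $M-\Phi Q$)\\
Number density & A constant times $1/v$\\
First order transitions & Small/large and Hawking--Page transitions\\
\hline
\end{tabular}
\end{center}

Two further results explain the form of the model. The first concerns the virial problem of \cite{LW}. No fixed temperature-independent interaction between structureless particles solves it, but a many-body interaction solves it to all orders in the long-range limit. Even that gas has the wrong coexistence curve. The second is that a classical gas with the free energy of the black hole must have far fewer molecules than the horizon has Planck areas.

The use of a weak long-range attraction to make mean-field theory exact is due to Kac, Uhlenbeck and Hemmer \cite{KUH} and to Lebowitz and Penrose \cite{LP}. That the molecules should have unit fugacity was already found in \cite{DS}.

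Section \ref{sec:gas} sets up the gas and proves the inequalities that replace the cluster expansion. Section \ref{sec:bh} treats the equation of state, constructs the potential and proves the equivalence. Section \ref{sec:disc} discusses its scope. We set $\hbar=c=k=1$ and $\beta=1/T$, take $D\ge3$, and write $\Omega$ for the volume of the unit ball in $\mathbb R^D$.

\section{Non-ideal gas with internal levels in $D$ dimensions}\label{sec:gas}

A molecule has mass $m$, position $y$, momentum $p$ and a level $j=1,2,\dots$. Level $j$ has energy $E_j$, contains $g\geq3$ degenerate states, and carries the valence
\begin{equation}
c_j=j^D-(j-1)^D .
\end{equation}
Note that $c_1=1$ and $c_j\geq j$. We put $\sigma=\ln g$ and $h=1/\sigma$, and we shall study the limit $h\to0$. The mass may be any fixed power of $h$. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{i=1}^N\frac{p_i^2}{2m}+\cU,\qquad
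\cU=\sum_{i=1}^N E_{j_i}+\sum_{i<k}\mathsf v_{j_ij_k}(|y_i-y_k|).
\end{equation}
The molecules move in a ball $B_V$ of volume $V$ at pressure $P$. The total valence has a fixed value $\cN$, while $N$ is free. The isothermal-isobaric partition function is
\begin{equation}\label{Z}
Z_\theta=\int_0^\infty\! dV\,e^{-\beta PV}\sum_{N}\frac{g^{\theta N}}{N!\,\lambda^{DN}}
\sum_{c_{j_1}+\dots+c_{j_N}=\cN}\ \int_{B_V^N}d^{DN}y\;e^{-\beta\cU},
\qquad \lambda=\sqrt{\frac{2\pi}{mT}} .
\end{equation}
The physical partition function is $Z=Z_1$. The parameter $\theta>0$ is a source for $\sigma N$.

Molecules in the same level have a hard core of diameter $d=h^2$. Molecules in different levels may overlap. Let $\Delta$ be the supremum of the number densities of periodic point sets in $\mathbb R^D$ with mutual distances at least $1$. We shall not need its value. The close-packing density of one level is
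\begin{equation}
\rho_c=\Delta\, h^{-2D}.
\end{equation}
We count molecules in balls of radius $h$, and abbreviate
\begin{equation}
w=\Omega h^D,\qquad 1+\delta=(1+h)^D,\qquad a=h/\rho_c .
\end{equation}

\begin{lemma}\label{lem:pack}
A ball of radius $h$ contains at most $(1+\delta)\rho_cw$ molecules of any one level.
\end{lemma}

\begin{proof}
A cube of side $L$ holds at most $\rho_c(L+d)^D$ points at mutual distance at least $d$, since they can be repeated with period $L+d$. Hence no $d$-separated set, periodic or not, has density above $\rho_c$.

Suppose the ball holds $n$ such points. The concentric ball $B'$ of radius $h+d$ has volume $(1+\delta)w$. Place disjoint copies of $B'$ on a lattice of cell volume $W$, each containing a copy of the $n$ points. Outside these balls keep the points of a randomly translated periodic $d$-separated set of density $\rho'<\rho_c$. The union is $d$-separated, so its mean density obeys
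\[
n/W+\rho'\,[1-(1+\delta)w/W]\le\rho_c .
\]
Now let $\rho'\to\rho_c$.
\end{proof}

Let $n(y)$ be the number of molecules within distance $h$ of the point $y$, and define the local filling
\begin{equation}\label{u}
u(y)=\frac{a\,n(y)}{(1+\delta)w},\qquad\text{so that}\qquad (1+\delta)\int u(y)\,d^Dy=aN .
\end{equation}
It vanishes outside the container enlarged by $h$ in radius. We call the volume of this enlarged ball $V^+$. For a function $\Psi$ on $[0,\infty)$ with $\Psi(0)=0$ define the one-body observable
\begin{equation}
X[\Psi]=\frac1{\rho_c}\sum_{i=1}^N\big[\Psi(j_ih)-\Psi((j_i-1)h)\big].
\end{equation}
It is linear in $\Psi$. For the monomials $u$ and $u^D$ it gives
\begin{equation}\label{Xmono}
X[u]=aN,\qquad X[u^D]=h^D\cN/\rho_c .
\end{equation}
The hard cores act as an exclusion principle, and the next lemma says that it is cheapest to fill the levels from the bottom.

\begin{lemma}\label{lem:fill}
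If $\Psi$ is convex, every configuration allowed by the hard cores satisfies
\begin{equation}
X[\Psi]\ \geq\ (1+\delta)\int\Psi(u(y))\,d^Dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $n_j(y)$ be the contribution of level $j$ to $n(y)$ and put $t_j=n_j/[(1+\delta)\rho_cw]$. Then $h\sum_jt_j=u$, and $0\le t_j\le1$ by Lemma \ref{lem:pack}. Each molecule is counted on a set of volume $w$, so
\[
X[\Psi]=(1+\delta)\int d^Dy\sum_jt_j(y)\big[\Psi(jh)-\Psi((j-1)h)\big].
\]
The increments in brackets are nondecreasing in $j$. At fixed $u$ the sum is therefore smallest when the lowest levels are filled first. Its value is then the linear interpolation of $\Psi$ between multiples of $h$, which is at least $\Psi(u)$ by convexity.
\end{proof}

Finally, let $\mathcal O(s)$ be the volume common to two balls of radius $h$ whose centres are a distance $s$ apart. The attraction will be proportional to
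\begin{equation}
Y=\frac{2a^2}{w^2}\sum_{i<k}\mathcal O(|y_i-y_k|)=\frac{a^2}{w^2}\int n(y)\,[n(y)-1]\,d^Dy .
\end{equation}
Since $\int n\,d^Dy=wN$, the Cauchy--Schwarz inequality and eq.~(\ref{u}) give
\begin{equation}\label{Y}
\frac{(aN)^2}{V^+}-\frac{a^2N}{w}\ \le\ Y\ \le\ (1+\delta)^2\int u(y)^2\,d^Dy .
\end{equation}

\section{Charged AdS black hole in $D+1$ dimensions}\label{sec:bh}

The Reissner--Nordstr\"om--AdS metric function, with radial coordinate $x$, is
\begin{equation}
f(x)=1-\frac{\mu}{x^{D-2}}+\frac{q^2}{x^{2D-4}}+\frac{x^2}{b^2}.
\end{equation}
Let $r$ be the horizon radius and put $P_0=D(D-1)/16\pi G$. The pressure, volume, entropy and mass $M=U+PV$ are given by \cite{CEJM,GKM}
\begin{equation}\label{bh}
P=\frac{P_0}{b^2},\qquad V=\Omega r^D,\qquad S=\frac{D\Omega r^{D-1}}{4G},\qquad
U=P_0\Omega\left(\kappa r^{D-2}+\frac{q^2}{r^{D-2}}\right),
\end{equation}
with $\kappa=1$. To work at fixed potential $\Phi$, write $\Phi Q=2P_0\Omega\phi q$, which defines a normalized potential $\phi$. Minimizing $U-\Phi Q$ over the charge gives eq.~(\ref{bh}) again, now with $\kappa=1-\phi^2$ and with $q$ set to zero. This is the ensemble of \cite{DS}. We cover both ensembles by allowing any real $\kappa$ and $q$.

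The equilibrium Gibbs free energy is the infimum of $U+PV-TS$ over $r$. In terms of $u=1/r$ and $\tau=4\pi T/(D-1)$,
\begin{equation}\label{gibbs}
\cG(T,P)=P_0\Omega\,\gamma_*,\qquad \gamma_*=\inf_{u>0}\gamma(u),\qquad
\gamma(u)=\frac{b^{-2}-\tau u+\kappa u^2+q^2u^{2D-2}}{u^D}.
\end{equation}
The stationary points of $\gamma$ are the black holes with Hawking temperature $T$. For $q\neq0$ the infimum is attained, because $\gamma\to\infty$ at both ends. For $q=0$ we have $\gamma\to0$ as $u\to\infty$, so $\gamma_*\le0$. In that case the infimum is attained if $\gamma_*<0$, and $\gamma_*=0$ is the free energy of thermal AdS.

\subsection{Equation of state}

With the specific volume $v=4Gr/(D-1)$, the condition $\gamma'=0$ becomes
\begin{equation}\label{eos}
P=\frac Tv-\frac{A_2}{v^2}+\frac{A_q}{v^{2D-2}},\qquad
A_2=\frac{(D-2)\kappa G}{(D-1)\pi},\qquad
A_q=\frac{(D-1)(D-2)q^2}{16\pi G}\left(\frac{4G}{D-1}\right)^{2D-2}.
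\end{equation}
References \cite{DS,DP,LW} compare this with the virial series $P/T=\sum_lB_l\,v^{-l}$ of an ordinary gas. Here ``ordinary'' means identical structureless particles with a conserved number. We first determine how far that approach can go. In this subsection $G$ is fixed, $\kappa=1$ and $q\ne0$.

\begin{proposition}\label{prop:virial}
(i) An ordinary gas with temperature-independent interactions, which may include many-body forces, has $B_2=-A_2/T$ at no more than two temperatures.

(ii) Put $e_2=-A_2$, $e_{2D-2}=A_q/(2D-3)$ and $w_R=\Omega R^D$. For $k=2$ and $k=2D-2$, let every set of $k$ particles interact through
\begin{equation}
\mathsf v^{(k)}(y_1,\dots,y_k)=\frac{k!\,e_k}{w_R^{\,k}}\;
{\rm vol}\,\{y:\ |y-y_i|\le R\ \text{ for all } i\}.
\end{equation}
Then, for every $l$ and $T$, the coefficient $B_l$ differs from that of eq.~(\ref{eos}) by $O(R^{-D})$ as $R\to\infty$.
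\end{proposition}

\begin{proof}
(i) Only the pair potential enters $B_2=-\frac12\int(e^{-\beta\mathsf v}-1)\,d^Dy$. If $\mathsf v$ takes only the values $0$ and $+\infty$ almost everywhere, then $B_2\ge0$. Otherwise $B_2$ is strictly concave in $\beta$ on the interval where it is finite, and it meets the line $-A_2\beta$ at most twice.

(ii) The $l$-th cluster integral is a finite sum over connected hypergraphs on $l$ labelled vertices. An edge with $k$ vertices carries the Mayer factor $-\beta\mathsf v^{(k)}[1+O(1/w_R)]$. This factor is $O(w_R^{1-k})$ and has range $2R$. With one vertex fixed, a hypergraph therefore contributes $O(w_R^{\,l-1-\sum(k-1)})$, where the sum runs over its edges.

Connectedness implies $\sum(k-1)\geq l-1$, with equality only for hypertrees. All other terms are thus $O(1/w_R)$. On a hypertree the integral factorizes, and each edge gives $-\beta k!\,e_k+O(1/w_R)$.

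The density $\rho=1/v$ is the generating function of rooted connected hypergraphs in the activity $z$. Decomposing a hypertree at its root shows that the limiting series obeys
\[
\rho=z\exp[-\beta e'(\rho)],\qquad e(\rho)=e_2\rho^2+e_{2D-2}\rho^{2D-2}.
\]
Integrating $\beta\,dP=\rho\,d\ln z$ gives $P=T\rho+\rho e'-e$, which is eq.~(\ref{eos}). Each $B_l$ is a polynomial in finitely many cluster integrals, so its error is $O(1/w_R)$.
\end{proof}

For $D=3$ this gas has a two-body attraction and a four-body repulsion. It is the model that Lebowitz, Mazel and Presutti \cite{LMP} introduced to prove a liquid-vapour transition in the continuum. Their mean-field equation of state is thus that of the four-dimensional charged AdS black hole. A four-body reading of the $v^{-4}$ term was also suggested in \cite{DP}.

Matching all virial coefficients still does not give the right phase diagram. An ordinary mean-field fluid obeys the equal area law in $v$, whereas the black hole obeys it in $V\propto v^D$ (see \cite{LML}). The two laws never select the same pressure. To see this, suppose that both select $\bar P$. By Descartes' rule $P(v)=\bar P$ has at most three positive roots. Call them $v_1<v_2<v_3$. The two laws together imply
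\begin{equation}
\int_{v_1}^{v_3}[P(v)-\bar P]\,(v^{D-1}-v_2^{D-1})\,dv=0 .
\end{equation}
This is impossible, because both factors change sign only at $v_2$. We therefore give up conservation of the number of molecules.

\subsection{The dictionary}

From now on we take the semiclassical limit $G\to0$ at fixed $T$, $b$, $\kappa$ and $q$. Then $S$, $U$, $P$ and $\cG$ are of order $1/G$. Both $S$ and $V$ depend on $r$ alone, so the heat capacity $C_V$ of the black hole vanishes \cite{Dolan}. This restricts the number of molecules in any classical model.

\begin{proposition}\label{prop:few}
Consider a family of classical gases, labelled by $G$, whose Hamiltonians are $\sum_ip_i^2/2m_i$ plus terms independent of the momenta. Assume that the Hamiltonians and the a priori weights of the states do not depend on $T$ or $P$. Fix $r$, and take a segment $|\beta-\beta_0|\le s$ of the isochore along which the black hole of radius $r$ is the equilibrium state. If $-T\ln Z=\cG+o(1/G)$ at each point of the segment, then
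\begin{equation}
\int_{\beta_0-s}^{\beta_0+s}\big(s-|\beta-\beta_0|\big)\,\langle N\rangle\,d\beta=o(S).
\end{equation}
\end{proposition}

\begin{proof}
The isochore is the straight line $\beta P=(S'-\beta U')/V'$, where primes denote $d/dr$. Along it $\beta\cG=\beta U+\beta PV-S$ is an affine function of $\beta$. The second difference of $\ln Z$ at the points $\beta_0$ and $\beta_0\pm s$ is therefore $o(1/G)$. This second difference equals the integral of $(s-|\beta-\beta_0|)\,d^2\ln Z/d\beta^2$. Along the same line, with $V_{\rm gas}$ the fluctuating volume,
\[
\frac{d^2\ln Z}{d\beta^2}={\rm Var}\Big(H-\frac{U'}{V'}V_{\rm gas}\Big)\geq\frac{D\langle N\rangle}{2\beta^2}.
\]
The inequality follows by conditioning on all variables except the Gaussian momenta.
\end{proof}

The usual count $N=V/v=(D-1)S/D$ is thus excluded for such gases. The entropy per molecule must diverge, and this is the role of $\sigma$. The model of \cite{DS} lies outside the proposition because its mass depends on $T$.

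We now fix the parameters of the gas of Section \ref{sec:gas}. We choose the unit of length and the total valence so that
\begin{equation}\label{dict}
G=\frac{Dh^2}{4\rho_c}=\frac{D}{4\Delta}h^{2D+2},\qquad
\cN=\big\lfloor\Omega\rho_ch^{-D}\big\rfloor .
\end{equation}
The limit $g\to\infty$ is then the semiclassical limit, and
\begin{equation}\label{ident}
a=\frac{4G\sigma}{D},\qquad P_0a=\frac{D-1}{4\pi h},\qquad P_0\tau a=T\sigma .
\end{equation}

To understand these choices, imagine that levels $1,\dots,n$ are close packed throughout the container, and put $u=nh$. The total valence is $\rho_cVn^D$, so the constraint forces $V\simeq\Omega u^{-D}$. The internal entropy is $\sigma\rho_cnV\simeq D\Omega u^{1-D}/4G$. These are the volume and entropy of a black hole of radius $1/u$.

In fact the area law bounds every allowed configuration. Apply Lemma \ref{lem:fill} to $\Psi=u^D$ and use H\"older's inequality with eqs.~(\ref{u}) and (\ref{Xmono}). This gives $\Omega\geq(aN)^D/[(1+\delta)V^+]^{D-1}$. For a container of radius $r$ it follows that
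\begin{equation}\label{area}
\sigma N\le(1+h)^{D-1}\,\frac{D\Omega\,(r+h)^{D-1}}{4G}.
\end{equation}

\subsection{The mean-field potential}

Put
\begin{equation}
K=\ln(1/h),\qquad \chi(u)=(\kappa+K)u^2+q^2u^{2D-2}.
\end{equation}
We take the level energies $E_j=P_0[\chi(jh)-\chi((j-1)h)]/\rho_c$, that is
\begin{equation}\label{E}
E_j=\frac{D-1}{4\pi}\Big\{(\kappa+K)(2j-1)+q^2h^{2D-4}\big[j^{2D-2}-(j-1)^{2D-2}\big]\Big\},
\end{equation}
and the pair potential
\begin{equation}\label{v}
\mathsf v_{jj'}(s)=
\begin{cases}
+\infty, & j=j'\ \text{and}\ s<h^2,\\[2pt]
-2KP_0\,(a/w)^2\,\mathcal O(s), & \text{otherwise}.
\end{cases}
\end{equation}
Neither depends on $T$ or $b$. For $D=3$ the attractive part is
\begin{equation}
-\frac{3Kh^3}{4\pi^2\Delta}\left(1-\frac{3s}{4h}+\frac{s^3}{16h^3}\right)\qquad(s\le2h),
\end{equation}
and it vanishes for $s>2h$. It is weak, and its range is much larger than the hard core. On allowed configurations
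\begin{equation}\label{U}
\cU=P_0\big(X[\chi]-KY\big).
\end{equation}
The two terms proportional to $K$ cancel at leading order when the levels are filled without gaps. Their purpose is to penalize gaps.

\begin{theorem}
Fix $D\geq3$, $T>0$, $b>0$, $\theta>0$ and real $\kappa$ and $q$. As $h\to0$, the gas defined by eqs.~(\ref{H}), (\ref{Z}), (\ref{dict}), (\ref{E}) and (\ref{v}) satisfies
\begin{equation}\label{main}
G\,\big|-T\ln Z_\theta(T,P)-\cG(\theta T,P)\big|\longrightarrow0 .
\end{equation}
If the infimum defining $\cG(\theta T,P)$ is attained, as it always is for $q\neq0$, the left side is $O(h\ln(1/h))$.
\end{theorem}

\begin{proof}
Throughout the proof $\tau$ stands for $4\pi\theta T/(D-1)$, and $h$ is small. Constants may depend on the fixed parameters, but not on $h$, $V$ or the configuration. By eqs.~(\ref{ident}) and (\ref{U}), the Boltzmann factor in eq.~(\ref{Z}), including $g^{\theta N}$, is $e^{-\beta P_0F}$ with
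\begin{equation}\label{F}
F=X[\chi]-KY-\tau aN+V/b^2 .
\end{equation}

{\it Step 1: a lower bound on $F$ for every configuration.}
The polynomial
\[
\Pi(u)=u^D[\gamma(u)-\gamma_*]=b^{-2}-\tau u+\kappa u^2-\gamma_*u^D+q^2u^{2D-2}
\]
is nonnegative on $[0,\infty)$ and positive at $0$. Hence there is a constant $c>0$ such that $\Pi(u)+u^D\geq c(1+u^2)$ for all $u\geq0$.

Put $\eta=C_1h\ln(1/h)$, where $C_1\geq2^{D+1}/c$ will be fixed in Step 2. Then $\eta\le1$ for small $h$. Also $K\delta\le c\eta/2$, because $\delta\le2^Dh$. It follows that
\begin{equation}\label{margin}
\Pi(u)+\eta u^D-K\delta u^2\ \geq\ \frac{c\eta}{2}(1+u^2)\ \geq\ \frac{c\eta}{4}(1+u).
\end{equation}

Let $\nu=\gamma_*-\eta$ and $\Psi(u)=\chi(u)-\tau u-\nu u^D$. Then
\begin{equation}\label{convex}
\Psi''(u)\geq2(\kappa+K)-\gamma_*D(D-1)u^{D-2}+(2D-2)(2D-3)q^2u^{2D-4}.
\end{equation}
The sum of the last two terms is bounded below independently of $h$. For $q\ne0$ it is a quadratic in $u^{D-2}$ with positive leading coefficient, and for $q=0$ we have $\gamma_*\le0$. Since $K\to\infty$, the function $\Psi$ is convex for small $h$.

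We have $F=\nu X[u^D]+V/b^2+X[\Psi]-KY$. Lemma \ref{lem:fill} and eqs.~(\ref{Y}), (\ref{margin}) and (\ref{u}) give, with integrals over the enlarged container,
\begin{align}
X[\Psi]-KY&\geq(1+\delta)\int\big[\Psi(u)-K(1+\delta)u^2\big]\,d^Dy\nonumber\\
&=(1+\delta)\int\big[\Pi(u)+\eta u^D-K\delta u^2-b^{-2}\big]\,d^Dy\nonumber\\
&\geq-\Big(b^{-2}-\frac{c\eta}4\Big)(1+\delta)V^++\frac{c\eta}{4}\,aN .
\end{align}
Moreover $(1+\delta)V^+\le V+Ch(1+V)$ for all $V$, and $X[u^D]=\Omega+O(h)$. Since $\eta/h\to\infty$, we obtain
\begin{equation}\label{Fbound}
F\ \geq\ \Omega\gamma_*-C\eta+\frac{c\eta}8V+\frac{c\eta}4aN .
\end{equation}

{\it Step 2: the upper bound on $Z_\theta$.}
By eq.~(\ref{ident}), the last term of eq.~(\ref{Fbound}) gives each molecule a factor $h^{\xi}$, where $\xi=cC_1\beta(D-1)/16\pi$. At most $\cN$ levels are available to a molecule, because $c_j\geq j$. Both $\cN$ and $\lambda^{-D}$ are bounded by fixed powers of $1/h$. We can therefore choose $C_1$ so large that $\cN\lambda^{-D}h^\xi\le1$.

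Insert eq.~(\ref{Fbound}) in eq.~(\ref{Z}), and then drop the hard-core and valence constraints. The sum over $N$ is at most $\sum_NV^N/N!=e^V$. Thus
\begin{equation}\label{upper}
Z_\theta\le e^{-\beta P_0(\Omega\gamma_*-C\eta)}\int_0^\infty e^{-(\beta P_0c\eta/8-1)V}dV
\le e^{-\beta P_0(\Omega\gamma_*-C\eta)},
\end{equation}
where the last step uses $P_0\eta\to\infty$.

{\it Step 3: the lower bound on $Z_\theta$.}
Fix $u_0>0$ and put
\[
V_0=\Omega u_0^{-D},\qquad n_0=\lfloor u_0/h\rfloor,\qquad N_0=\lfloor\cN/n_0^D\rfloor=\rho_c[V_0+O(h)] .
\]
Take $N_0$ molecules in each of the levels $1,\dots,n_0$. Add $\cN-N_0n_0^D$ further molecules to level $1$, so that the total valence is exactly $\cN$. The number added is less than $n_0^D=O(h^D\rho_c)$. Hence
\begin{equation}\label{trial}
aN=V_0u_0+O(h),\qquad X[\chi]=V_0\chi(u_0)+O(Kh).
\end{equation}

Choose a periodic set of sites with mutual distances at least $(1+h)d$ and density at least $(1-h)(1+h)^{-D}\rho_c$. Surround each site by a spherical cell of radius $hd/2$. Points in different cells are at least $d$ apart. For $V$ near $V_0$, averaging over translations shows that some translate has at least $\rho_c[V-O(h)]$ cells inside $B_V$. So there is a constant $C_2$ such that at least $N_0+n_0^D$ cells are available whenever
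\[
V_0+C_2h\le V\le V_0+(C_2+1)h .
\]

Restrict eq.~(\ref{Z}) to these volumes and occupation numbers. For each level select as many cells as it has molecules, and put one of its molecules in each. Different levels may use the same cells. The hard cores are respected, and eqs.~(\ref{Y}) and (\ref{trial}) give $Y\geq V_0u_0^2-O(h)$. Therefore
\begin{equation}
F\le V_0\big[\chi(u_0)-Ku_0^2-\tau u_0+b^{-2}\big]+O(Kh)=\Omega\gamma(u_0)+O(Kh).
\end{equation}

The $N!$ ways of assigning labelled molecules to the selected pairs (level, cell) cancel the factor $1/N!$. What remains is a factor $[\Omega(hd/2\lambda)^D]^N$ from the positions and a factor $h$ from the volume integral. Since $N=O(1/a)=O(P_0h)$, the logarithm of their product is $O(P_0h\ln(1/h))$. Thus
\begin{equation}\label{lower}
-T\ln Z_\theta\le P_0\big[\Omega\gamma(u_0)+O(h\ln(1/h))\big].
\end{equation}

If $\gamma$ has a minimizer, take it as $u_0$. Then eqs.~(\ref{upper}) and (\ref{lower}) give the stated rate. Otherwise let $h\to0$ first and then take the infimum over $u_0$.
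\end{proof}

\begin{corollary}
Suppose that the equilibrium state is a single black hole of radius $r$. That is, $\gamma$ has a unique minimizer, and $\gamma_*<0$ if $q=0$. Let $S_{\rm gas}=\ln Z+\beta\langle H+PV_{\rm gas}\rangle$ be the Gibbs entropy of the gas. Then $\langle V_{\rm gas}\rangle\to\Omega r^D$, and up to terms $o(1/G)$,
\begin{equation}
\langle H+PV_{\rm gas}\rangle=U+PV,\qquad S_{\rm gas}=\sigma\langle N\rangle=S,\qquad
\Big\langle\frac{\partial H}{\partial q}\Big\rangle=\frac{\partial U}{\partial q},\qquad
\Big\langle\frac{\partial H}{\partial\kappa}\Big\rangle=\frac{\partial U}{\partial\kappa}.
\end{equation}
\end{corollary}

\begin{proof}
Before the momenta are integrated out, the exponent in $Z_\theta$ is affine in each of $\beta$, $b^{-2}$, $\theta$, $\kappa$ and $q^2$ separately. So $G\ln Z_\theta$ is convex in each of them. By the theorem it converges to $G\sup_r[\theta S-\beta(U+PV)]$.

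Near the given point the maximizers stay in a compact interval of radii, and at that point the maximizer is unique. The limit is therefore differentiable there, with derivatives taken at fixed $r$. Derivatives of convex functions converge wherever their limit is differentiable. Differentiating in the five parameters gives all the expectation values; for $q=0$ the derivative in $q$ vanishes on both sides and nothing is needed. The value of $S_{\rm gas}$ then follows from its definition and the theorem.
\end{proof}

The last two relations give the electric potential at fixed charge and the charge at fixed potential. The number density is asymptotically $D/[(D-1)\sigma v]$, and the gas obeys eq.~(\ref{eos}) in the limit.

\subsection{Phase transitions}

The limiting free energy of the gas is the function $\cG$ itself. It therefore has the same coexistence curves, latent heats and critical exponents as the black hole. Two known curves serve as checks.

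For $D=3$, $\kappa=1$ and $q\ne0$, coexistence means that $\Pi$ has two distinct positive double zeros. Then $\Pi=(|q|u^2-su+1/b)^2$ with $s>0$ and $s^2>4|q|/b$. Comparing coefficients gives $s^2=1-2|q|/b$ and $\tau=2s/b$, that is
\begin{equation}
T=\frac1{\pi b}\sqrt{1-\frac{2|q|}{b}},\qquad b>6|q| .
\end{equation}
This is the small/large black hole coexistence curve \cite{SS,LML}. In the gas it is a transition between a dense phase with many molecules per unit volume and a less dense one.

For $q=0$ and $\kappa>0$ we have $\gamma_*<0$ exactly when $\tau^2>4\kappa/b^2$. The transition temperature is
\begin{equation}
T=\frac{(D-1)\sqrt\kappa}{2\pi b},
\end{equation}
which is the Hawking--Page temperature \cite{HP,CEJM}. Below it the limiting free energy vanishes identically. The convexity argument of the corollary then shows that the volume of the gas tends to zero and that its entropy is $o(1/G)$.

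\section{Discussion}\label{sec:disc}

We have answered the question of \cite{DS} at all temperatures, with pair forces and a temperature-independent Hamiltonian. The molecules fill the volume, yet their entropy scales as the area. The reason is the conserved valence: a larger container has fewer filled levels, and eq.~(\ref{area}) results. The same mechanism makes the density proportional to $1/r$, as postulated in \cite{WL}.

The model also limits what thermodynamics can say about forces. In the proof, the attraction is needed only to make the right side of eq.~(\ref{convex}) nonnegative, and any constant $K\geq0$ that achieves this will do. For $q=0$ and $\kappa\geq0$ we may take $K=0$. The Schwarzschild--AdS black hole is then described by molecules whose only interaction is a hard core, although the $v^{-2}$ term in its equation of state is negative. Neither that sign nor any other quantity computed from $\cG$ can by itself establish that the constituents attract.

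The equivalence has definite limits. It holds at leading order in $G$ and concerns equilibrium states; we have proved nothing about metastable branches or logarithmic corrections. The electric charge or potential enters as a coupling constant, as in \cite{DS,DP,LW}. The gas is dense, which is why packing bounds take the place of the cluster expansion. Finally, the level spectrum was designed from the thermodynamics of the black hole, and we do not claim that it is unique. The theorem shows that a molecular description exists. It does not identify these molecules with the microstates of quantum gravity.

Rotating black holes are a natural next case. Their entropy and volume are independent, so the argument of Proposition \ref{prop:few} does not apply, and a single filling variable will no longer be enough.

\end{document}
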